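\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb,upref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fs}{\mathbb{F}_s}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfU}{\mathbf{U}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\boldmu}{\boldsymbol{\mu}}
\newcommand{\Ru}{\mathrm{R}_u}
\newcommand{\espan}[1]{\mathrm{span}\left\{#1\right\}}
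\DeclareMathOperator{\charac}{char}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\AAut}{\mathbf{Aut}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\begin{document}

\title[Complete reducibility in odd characteristic]{Completely reducible subgroups and their centralizers in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Over any field of characteristic $\neq 2$, a subgroup of a reductive group that is completely reducible over the algebraic closure is shown to be completely reducible over the ground field. In the same characteristics, complete reducibility descends along reductive pairs. Both assertions were known in very good characteristic, and both are false in characteristic $2$.

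They come from a description of the centralizers of completely reducible subgroups, which fail to be smooth at most by a diagonalizable quotient. The proof has a parallel in the quaternionic idempotent of the split Okubo algebra in characteristic $3$. The split groups for which the first assertion survives in characteristic $2$ are also determined.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

Complete reducibility, as defined by Serre \cite{Serre}, carries the notion of a semisimple representation over to an arbitrary reductive group $\bfG$. A subgroup is $\bfG$-completely reducible over the ground field $\FF$ if, whenever it lies in a parabolic subgroup defined over $\FF$, it lies in a Levi factor of it defined over $\FF$. It is called $\bfG$-completely reducible if this happens over an algebraic closure. Separable algebraic extensions of scalars make no difference, so the two notions agree over perfect fields \cite{BMR05,BMR10}.

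Over a nonperfect field, a module may lose its semisimplicity when scalars are extended, but it cannot acquire it. This raises the question of whether every $\bfG$-completely reducible subgroup is $\bfG$-completely reducible over $\FF$. A companion question asks whether a $\bfG$-completely reducible subgroup of $\bfM$ is $\bfM$-completely reducible, when $(\bfG,\bfM)$ is a reductive pair.

Both answers are affirmative for subgroups with smooth centralizer (\cite[Theorems 1.5 and 9.3]{BHMR}, \cite[Theorem 1.4]{BMRT}), and hence in very good characteristic (\cite[Theorem 1.2]{BMRT}, see also \cite{Herpel}). Both are negative in type $G_2$ in characteristic $2$, as shown by Bate, Martin, R\"ohrle and Tange \cite[\S 7]{BMRT}. More counterexamples were found in \cite{U15,U16,U18,BLU}, all of them in characteristic $2$. To our knowledge, the bad primes $3$ and $5$ had remained open.

Here both questions are answered in the affirmative in every characteristic $\neq 2$, with no restriction on the group (Theorems \ref{th:rational} and \ref{th:pairs}). The reason is that the identity component of the centralizer of a completely reducible subgroup is an extension of a diagonalizable group by a smooth one (Theorem \ref{th:centralizer}). This description and the first answer are proved, more generally, for groups of automorphisms of $\bfG$, which may be outer.

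A related phenomenon appears in Elduque's study \cite{Eld} of idempotents in symmetric composition algebras, which continues \cite{CEKT}. In characteristic $3$, the split Okubo algebra has a non smooth automorphism group scheme, and this scheme is the centralizer of a triality. So it is a natural source of counterexamples. However, the algebra also contains a canonical element, its quaternionic idempotent, which forces all the automorphisms into a parabolic subgroup of $G_2$. We will see that, in odd characteristic, this always happens: an infinitesimal fixed vector that could obstruct smoothness produces a canonical fixed object, and this object is incompatible with complete reducibility.

Section \ref{se:cr} collects the definitions and the consequence of Kempf's theorem that will be needed. In Section \ref{se:Okubo}, idempotents are used to decide when the triality of an Okubo algebra is completely reducible. This illustrates the general argument, and it shows that neither its hypothesis can be dropped nor its conclusion reversed. The proofs of the main theorems do not depend logically on this section.

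Section \ref{se:graded} constructs the canonical objects, and Section \ref{se:centralizers} applies them to centralizers. The two questions are answered in Section \ref{se:descent}. Section \ref{se:char2} completes the picture for the first of them: in characteristic $2$, the answer is affirmative for a split group exactly when its simple factors have type $A$ or $B_2$.

\smallskip

In what follows, algebraic groups are affine group schemes of finite type, and reductive groups are smooth and connected. The separable and algebraic closures of $\FF$ are denoted by $\Fs$ and $\Fb$. Simple roots are numbered as in \cite{Bourbaki}.

\bigskip

\section{Complete reducibility and fixed points}\label{se:cr}

Let $\bfG$ be a reductive group over $\FF$, with Lie algebra $\frg$. By a \emph{group of automorphisms} of $\bfG$ we mean a group $H$ of automorphisms of the algebraic group $\bfG_{\Fs}$ that is normalized by the Galois group of $\Fs/\FF$.

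\begin{df}\label{df:cr}
A group $H$ of automorphisms of $\bfG$ is said to be:
\begin{itemize}
\item \emph{$\bfG$-completely reducible over $\FF$}, if each $H$-stable parabolic subgroup defined over $\FF$ has an $H$-stable Levi subgroup defined over $\FF$,
\item \emph{$\bfG$-completely reducible}, if the same holds over $\Fb$,
\item \emph{$\bfG$-irreducible}, if it stabilizes no proper parabolic subgroup of $\bfG_{\Fb}$.
\end{itemize}
\end{df}

The first two terms will be shortened to `$\bfG$-cr over $\FF$' and `$\bfG$-cr'. A smooth closed subgroup $\bfH$ of $\bfG$ gives a group of automorphisms, namely the conjugations by the elements of $\bfH(\Fs)$, and then Serre's definitions are recovered.

If $H$ acts on an affine scheme $\bfX$, the closed subscheme of fixed points is denoted by $\bfX^H$. Its formation commutes with field extensions, and its tangent spaces are the fixed subspaces of those of $\bfX$. In particular, $\Lie(\bfG^H)=\frg^H$. If $H$ comes from a smooth subgroup, $\bfG^H$ is the scheme-theoretic centralizer.

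A cocharacter $\lambda$ determines a parabolic subgroup $\bfP_\lambda$, with Levi subgroup the centralizer $\bfL_\lambda$ of $\lambda$, and with unipotent radical $\bfU_\lambda$, whose points are those contracted to $1$ by $\lambda$. Conversely, given a parabolic subgroup $\bfP$ with a Levi subgroup $\bfL$, let $\lambda_{\bfP,\bfL}$ be the sum of the coroots of the roots in $\Ru(\bfP)$, relative to a maximal torus of $\bfL$. This is a central cocharacter of $\bfL$ that does not depend on the torus, and it gives back $\bfP$ and $\bfL$. Thus it is defined over $\FF$ if $\bfP$ and $\bfL$ are, and it is fixed by any automorphism that stabilizes both.

\smallskip

Assume now that $\FF$ is algebraically closed. Let $\bfM$ be a semisimple group, $V$ an $\bfM$-module, and $\xi\in V$ a vector whose orbit is not closed. Measure cocharacters by $\|\mu\|^2=\sum_\alpha\langle\alpha,\mu\rangle^2$, the sum being over all the roots. Kempf's theorem \cite[Theorem 3.4]{Kempf} attaches to $\xi$ a canonical proper parabolic subgroup $\bfP(\xi)$ of $\bfM$. Moreover, each Levi subgroup of $\bfP(\xi)$ has a central cocharacter $\mu$ such that $\lim_{t\to 0}\mu(t)\xi$ exists and lies outside the orbit of $\xi$. The following consequence is standard.

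\begin{lemma}\label{le:Kempf}
Let $H$ act on $\bfM$ by automorphisms and linearly on $V$, in a compatible way. If $H$ is $\bfM$-irreducible, then every vector in $V^H$ has a closed $\bfM$-orbit.
\end{lemma}
\begin{proof}
All the automorphisms of $\bfM$ preserve the length above. Hence, if the orbit of $\xi\in V^H$ were not closed, $H$ would stabilize $\bfP(\xi)$.
\end{proof}

\bigskip

\section{Okubo algebras and triality, $\charac\FF=3$}\label{se:Okubo}

Let $(\cO,*,n)$ be an Okubo algebra over a field $\FF$ of characteristic $3$. A (nonzero) idempotent $f$ makes $\cO$ a Cayley algebra with unity $f$, by means of $x\cdot y=(f*x)*(y*f)$. The map $\tau_f:x\mapsto f*(f*x)$ is an order $3$ automorphism of this Cayley algebra, and $x*y=\tau_f(\bar x)\cdot\tau_f^2(\bar y)$. The fixed subalgebra of $\tau_f$ is $\cC_f=\{x\in\cO: x*f=f*x\}$, and the centralizer of $\tau_f$ is the stabilizer of $f$ in $\AAut(\cO,*,n)$ \cite[Proposition 2.6]{Eld}.

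Through this correspondence the next facts are obtained in \cite[Theorems 6.3, 7.1, 7.5 and 8.5, Proposition 8.7]{Eld} and their proofs.

\begin{itemize}
\item[(a)] If $\cO$ is split, it has a unique quaternionic idempotent $e$. There is a canonical basis $\{e_1,e_2,u_i,v_i\}$ of the associated Cayley algebra with
\[
\cC_e=\espan{e_1,e_2,u_1,v_1,u_2,v_3},\qquad \cC_e^\perp=\espan{u_2,v_3},
\]
and $\cC_e^\perp*\cC_e^\perp=0$. The automorphism group has a one-dimensional maximal torus, which acts with weights $2$ and $-2$ on $u_1$ and $v_1$, and with weights $0,\pm1$ on the other basis elements. The idempotents are the elements $e+x$ with $x\in\cC_e$ and $x*x=0$, and then $n(x)=n(x,e)=0$. Such an idempotent is quadratic if and only if $x\notin\cC_e^\perp$.

\item[(b)] If $\cO$ is not split and contains an idempotent $f$, then $\FF$ is infinite, $f$ is quadratic, and the automorphisms of $\cO$ over $\FF$ are unipotent. Besides, $\cC_f=\cK\oplus\cR$, where $\cK$ is a quadratic \'etale subalgebra, and $\cR$ is an ideal orthogonal to $\cC_f$ with $\cR\cdot\cR=\cR*\cR=0$.
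\end{itemize}

In this section $\bfG$ is the group of triples $(g_0,g_1,g_2)$ of proper isometries of $n$ such that $g_0(x*y)=g_1(x)*g_2(y)$. It is simply connected of type $D_4$. The \emph{triality} $\theta:(g_0,g_1,g_2)\mapsto(g_1,g_2,g_0)$ is an automorphism with $\bfG^\theta=\AAut(\cO,*,n)$.

If $0\neq x\in\cO$ and $x*x=0$, then the line $\FF x$, taken in each of the three representations, gives three pairwise incident vertices of the building of $\bfG$. Hence the triples that preserve this line form a $\theta$-stable parabolic subgroup $\bfP_x$. Two such subgroups $\bfP_x$ and $\bfP_y$ are opposite if $n(x,y)\neq 0$ (see \cite{Tits} and \cite[\S 35]{KMRT}).

\begin{theorem}\label{th:Okubo}
Let $\cO$ be an Okubo algebra over a field $\FF$ of characteristic $3$, and let $H$ be generated by its triality $\theta$.
\begin{enumerate}
\item $H$ is not $\bfG$-cr.
\item If $\cO$ is not split and contains an idempotent, some $H$-stable parabolic subgroup defined over $\FF$ has $H$-stable Levi subgroups over $\Fb$, but none over $\FF$.
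\item $H$ is $\bfG$-cr over $\FF$ if and only if $\cO$ contains no idempotents.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1) we may assume that $\cO$ is split. Take $0\ne x\in\cC_e^\perp$. If $\bfP_x$ had a $\theta$-stable Levi subgroup $\bfL$ over $\Fb$, then $\lambda_{\bfP_x,\bfL}$ would be a nontrivial cocharacter of $\AAut(\cO,*,n)$, and $x$ would lie in its top weight space. By (a), some automorphism would take $\Fb x$ to $\Fb u_1$ or to $\Fb v_1$. This is impossible, because automorphisms fix $e$ and so they preserve $\cC_e^\perp$.

For (2), let $f$ be an idempotent, with $\cK$ and $\cR$ as in (b). Over $\Fb$ write $f=e+x$ as in (a), so that $x\notin\cC_e^\perp$. The element $x$ commutes with $f$, and $n(x)=n(x,f)=0$. Hence it is a nilpotent element of $\cC_f\otimes\Fb$, that is, $x\in\cR\otimes\Fb$. It follows that some $w\in\cR$ is not in $\cC_e^\perp$. On the other hand $n(w,e)=0$, as $e=f-x\in\cC_f\otimes\Fb$.

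The basis in (a) shows that $\cC_e$ is spanned by $e$ and by elements $y$ with $y*y=0$. Thus $n(w,y)\neq 0$ for one of them, and $\bfP_w\cap\bfP_y$ is a $\theta$-stable Levi subgroup of $\bfP_w$ over $\Fb$. One defined over $\FF$ would give a nontrivial cocharacter of $\AAut(\cO,*,n)$ over $\FF$, contrary to (b).

These two arguments show that $H$ is not $\bfG$-cr over $\FF$ if $\cO$ contains an idempotent. Conversely, suppose that $\theta$ stabilizes a proper parabolic subgroup $\bfP$ defined over $\FF$. Let $\lambda=\lambda_{\bfP,\bfL}$, for a Levi subgroup $\bfL$ over $\FF$. Since $\theta(\lambda)$ is conjugate to $\lambda$ under $\bfP$, the top weight $m>0$ of $\lambda$ and its weight space $E\subseteq\cO$ are the same in the three representations. As $2m$ is not a weight, $E*E=0$. Hence the cubic form $n(x,x*x)$ is isotropic, and $\cO$ contains an idempotent by \cite[(34.10)]{KMRT}.
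\end{proof}

\bigskip

\section{Fixed vectors in graded Lie algebras}\label{se:graded}

In this section $\FF$ is algebraically closed of characteristic $p>0$. Let $\bfP$ be a proper parabolic subgroup of a reductive group $\bfG$, with Levi subgroup $\bfL$ and unipotent radical $\bfU$. Choose a maximal torus $\bfT\subseteq\bfL$ and a set of simple roots for which $\bfP$ is standard. Let $J$ be the set of simple roots that are not roots of $\bfL$.

The \emph{level} of a root is the sum of its coefficients on $J$. This defines a grading $\frg=\bigoplus_{i=-d}^{d}\frg_i$ with $\frg_d\neq 0$, and $d$ will be called the \emph{depth}. The grading is given by the cocharacter $\lambda$ of the adjoint group that is the sum of the fundamental coweights attached to $J$. Write $\sigma_t$ for the automorphism of $\bfG$ induced by $\lambda(t)$.

Let $H$ be a group of automorphisms of $\bfG$ that stabilizes $\bfP$ and $\bfL$. It acts on the Dynkin diagram preserving $J$, so it commutes with the $\sigma_t$'s.

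For small depth, the fixed vectors in $\frg_1$ can be integrated. This is a simple substitute for the exponential map of a unipotent radical of nilpotency class less than $p$ (see \cite[\S 5]{Seitz}).

\begin{lemma}\label{le:small}
If $d<p$, then $\bfU^H$ contains a smooth closed subscheme through $1$ with tangent space $\frg_1^H$.
\end{lemma}
\begin{proof}
Let $\bfU_i$ be generated by the root subgroups of level $\geq i$. Then $\bfU_i/\bfU_{i+1}$ is a vector group, central in $\bfU/\bfU_{i+1}$, on which $\sigma_t$ is multiplication by $t^i$. The action of $H$ on $\bfU/\bfU_2$ commutes with scalars, so it is linear.

Take an integer $r$ that generates the units modulo $p$, and let $\bfE$ be the closed subscheme of $\bfU$ defined by $\sigma_r(u)=u^r$. It is $H$-stable. We claim that the projection $\bfE\to\bfU/\bfU_2$ is an isomorphism.

The equation holds identically in $\bfU/\bfU_2$. Let $2\le i\le d$, and let $u$ be a point of $\bfU/\bfU_{i+1}$, over any $\FF$-algebra, that satisfies it modulo $\bfU_i$. Then $u^{-r}\sigma_r(u)$ is a point of $\bfU_i/\bfU_{i+1}$. Multiplying $u$ by a point $z$ of this central subgroup adds $(r^i-r)z$ to it, and $r^i\neq r$ in $\FF$ because $i<p$. Hence each solution modulo $\bfU_i$ has a unique lift to a solution modulo $\bfU_{i+1}$, and the claim follows.

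The tangent space of $\bfE$ at $1$ is the eigenspace of $\sigma_r$ in $\Lie(\bfU)$ for the eigenvalue $r$, which is $\frg_1$. Finally, $\bfE^H\simeq(\bfU/\bfU_2)^H$ is a linear subspace, so it is the required subscheme.
\end{proof}

For large depth there will be nothing to integrate. We need a preliminary result, where $\bfL'$ denotes the derived subgroup of $\bfL$. The argument in its second part is that of Luna's criterion \cite{Luna}.

\begin{lemma}\label{le:closed}
Assume that $p\neq 2$, that $\bfG$ is adjoint of type $F_4$, $E_6$, $E_7$ or $E_8$, and that $J$ consists of a single root.
\begin{enumerate}
\item Any two nonzero vectors of $\frg_1$ with closed $\bfL'$-orbits are conjugate under $\bfL$.
\item Let $\bfG$ be of type $E$, and normalize the inner product so that the roots have square length $2$. Let $B$ be a set of roots of level $1$ whose Gram matrix is the Cartan matrix of type $A_{n_1}+\dots+A_{n_s}$. Assume that
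\begin{equation}\label{eq:conditions}
p^2\nmid\prod_j(n_j+1),\qquad (\lambda,\lambda)=\sum_j\frac{n_j(n_j+1)(n_j+2)}{12}.
\end{equation}
Then the $\bfL'$-orbit of $\xi_B=\sum_{\beta\in B}x_\beta$ is closed, where $x_\beta$ is a nonzero root vector. If some $n_j\geq p$, then $\xi_B^{[p]}\neq 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $\bfL$ has finitely many orbits on $\frg_1$ (\cite{Ri85}, \cite[Theorem 2]{ABS}), and it is the product of $\bfL'$ and a torus acting by scalars. Hence the affine quotient $\frg_1/\!/\bfL'$ is an irreducible cone on which the scalars have a dense orbit. So it consists of the vertex and at most one more orbit of the scalars. Its points correspond to the closed $\bfL'$-orbits, and this proves (1).

For (2), the roots in the lattice $\ZZ B$ form a root system $\Psi$ with basis $B$, and none of them has level $0$. Let $D$ be the group of the elements of $\bfT(\FF)$ killed by all $\beta\in B$. The square of the index of $\ZZ B$ in its saturation divides the Gram determinant $\prod(n_j+1)$, so this index is prime to $p$. Therefore the roots trivial on $D$ are exactly those of $\Psi$, and the connected centralizer of $D$ in $\bfL$ is $\bfT$.

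Let $\rho$ be half the sum of the positive roots of $\Psi$. Since $(\lambda,\beta)=1=(\rho,\beta)$ for $\beta\in B$, the vector $\rho$ is the orthogonal projection of $\lambda$ on the span of $B$. The second condition in \eqref{eq:conditions} says that $(\lambda,\lambda)=(\rho,\rho)$. Hence $\lambda=\rho$ is a combination of the elements of $B$ with positive coefficients.

Suppose that the orbit of $\xi_B$ is not closed. As $D$ fixes $\xi_B$, it normalizes $\bfP(\xi_B)\subseteq\bfL'$. Being linearly reductive, it normalizes a Levi subgroup of $\bfP(\xi_B)$ \cite[Lemma 2.6]{BMR05}, and then it commutes with the corresponding cocharacter $\mu$ of Kempf's theorem. Thus $\mu$ is a cocharacter of $\bfT\cap\bfL'$, so $(\lambda,\mu)=0$. The existence of $\lim_{t\to0}\mu(t)\xi_B$ gives $(\beta,\mu)\geq 0$ for $\beta\in B$, and hence all these numbers vanish. The limit is then $\xi_B$ itself, a contradiction.

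Finally, $\xi_B$ is a sum of commuting elements, the $j$th of which is the image of a regular nilpotent matrix in $\mathfrak{sl}_{n_j+1}$. If $n_j\geq p$, the $p$th power of this matrix is a nonzero combination of root vectors. Different components involve different roots, so $\xi_B^{[p]}\neq0$.
\end{proof}

\begin{theorem}\label{th:large}
Let $\bfG$ be simple and adjoint, and let $p\neq 2$. Assume that $H$ is $\bfL$-irreducible and transitive on $J$. If $d\geq p$, then $\frg_1^H=0$.
\end{theorem}
\begin{proof}
The set $J$ is an orbit of a group of diagram automorphisms, and $d$ is the sum of the coefficients on $J$ of the highest root. The cases with $d\geq 3$ are listed in Table \ref{ta:cases}, together with the $\bfL'$-module $\frg_1$. There $V_{27}$ is the minimal module for $E_6$, $V_{16}$ is a half-spin module for $D_5$, and no distinction is made between a module and its dual. Note that $p=3$, except for the roots $\alpha_4$ and $\alpha_5$ of $E_8$, where $p=5$ is also possible.

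\begin{table}[ht]
\[
\begin{array}{c|c|c|c|l}
\text{Step}&\bfG&J&d&\frg_1\\ \hline
\text{(i)}&G_2&\alpha_1&3&\FF^2\\
&F_4&\alpha_3&4&\FF^2\otimes\FF^3\\
&E_6&\alpha_3,\alpha_5&4&(\FF^2\otimes\FF^3)\oplus(\FF^2\otimes\FF^3)\\
&E_8&\alpha_4&6&\FF^2\otimes\FF^3\otimes\FF^5\\
&E_8&\alpha_3&4&\FF^2\otimes\Lambda^2\FF^7\\ \hline
\text{(ii)}&D_4&\alpha_1,\alpha_3,\alpha_4&3&\FF^2\oplus\FF^2\oplus\FF^2\\
&F_4&\alpha_2&3&\FF^2\otimes S^2\FF^3\\
&E_6&\alpha_4&3&\FF^2\otimes(\FF^3\otimes\FF^3)\\
&E_7&\alpha_3&3&\FF^2\otimes\Lambda^2\FF^6\\
&E_8&\alpha_7&3&\FF^2\otimes V_{27}\\ \hline
\text{(iii)}&E_7&\alpha_4&4&\FF^2\otimes\FF^3\otimes\FF^4\\
&E_7&\alpha_5&3&\Lambda^2\FF^5\otimes\FF^3\\
&E_8&\alpha_2&3&\Lambda^3\FF^8\\
&E_8&\alpha_6&4&V_{16}\otimes\FF^3\\
&E_8&\alpha_5&5&\Lambda^2\FF^5\otimes\FF^4
\end{array}
\]
\caption{The gradings of depth at least $3$.}\label{ta:cases}
\end{table}

Suppose that $0\neq\xi\in\frg_1^H$. By Lemma \ref{le:Kempf}, the $\bfL'$-orbit of $\xi$ is closed. If $H$ acts by inner automorphisms on a factor of type $A$ of $\bfL'$, then it cannot preserve a proper nonzero subspace of the natural module of this factor, or of its dual. We will get a contradiction in three steps. The \emph{support} in $W$ of a tensor in $V\otimes W$ is the least subspace $W'$ such that the tensor lies in $V\otimes W'$. Its dimension is at most $\dim V$.

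\smallskip

\noindent\textbf{(i)}\quad In the first five cases, linear algebra provides an invariant subspace:

For $G_2$ take $\FF\xi$, and for $F_4$ take the support of $\xi$ in $\FF^3$.

For $E_6$, both summands involve the same module $\FF^3$ for the factor with simple roots $\alpha_2,\alpha_4$, and $H$ acts on this factor by inner automorphisms. The supports in $\FF^3$ of the two components of $\xi$ are permuted transitively by $H$, so they have the same dimension, $1$ or $2$. Either their sum is proper or their intersection is a line.

For the root $\alpha_4$ of $E_8$, view $\xi$ as a linear map $(\FF^2\otimes\FF^3)^*\to\FF^5$. If it is not onto, take its image. Otherwise its kernel is a line, and we take the support in $(\FF^3)^*$ of a generator.

For the root $\alpha_3$ of $E_8$, $\xi$ gives an invariant space, of dimension $1$ or $2$, of alternating forms on $(\FF^7)^*$. Let $K\neq 0$ be the sum of the radicals of the forms of maximal rank in this space. If $\omega$ has maximal rank, any form $\omega'$ in the space vanishes on the radical of $\omega$, as otherwise $\omega+t\omega'$ would have larger rank for almost all $t$. Two nonproportional forms span the space, and their radicals are orthogonal for both of them. Hence $K$ is totally isotropic for all the forms, so it is proper.

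\smallskip

\noindent\textbf{(ii)}\quad In the next five cases, $H$ fixes a point of the projective line attached to the factor $\FF^2$:

Here $p=3$. Any three distinct points of $\PP^1$ can be moved to $\{0,1,2\}$, and the stabilizer of this set consists of the six maps $t\mapsto\pm t+c$ with $c\in\{0,1,2\}$. All of them fix $\infty$. So it is enough to find an invariant set of one or three points.

For $D_4$, the three components of $\xi$ are permuted transitively by $H$. Hence they are nonzero, and the points they define are all equal or all distinct.

In the other four cases $\frg_1=\FF^2\otimes W$, where $W$ carries an invariant cubic form $N$: the determinant, the Pfaffian, or the norm of the Albert algebra. (The diagram automorphism of $E_6$ acts on $W$ as a multiple of transposition.) Writing $\xi=(\xi_1,\xi_2)$, we get the binary cubic $N(s\xi_1+t\xi_2)$. Its discriminant is a homogeneous $\bfL'$-invariant polynomial on $\frg_1$. It is not zero, because $N$ restricts to $xyz$ on a three-dimensional subspace, and hence to $st(s+t)$ on a plane. So it is nonzero on some closed orbit and, by Lemma \ref{le:closed}.(1), at $\xi$. The three roots of the cubic form the required set.

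\smallskip

\noindent\textbf{(iii)}\quad In the last five cases, $\xi^{[p]}$ is a nonzero vector of $\frg_p^H$:

Label the roots of level $1$ by the standard bases of the tensor factors in Table \ref{ta:cases}. The weights of $V_{16}$ are labelled by the even subsets of $\{1,\dots,5\}$, and letters are used for the last factor when there are two. Then $(\beta,\gamma)=2-\delta$, where $\delta$ is the number of indices that must be replaced to pass from $\beta$ to $\gamma$. For $V_{16}$ one counts half the size of the symmetric difference.

Table \ref{ta:B} displays a set $B$ in each case. Two labels joined by a dash have $\delta=3$, and any other two have $\delta=2$. So the Gram matrix has the type indicated, with determinant $15$, $24$, $48$, $15$, $25$ and $36$, respectively. The number $(\lambda,\lambda)$ is a diagonal entry of the inverse of the Cartan matrix of $\bfG$. The components $A_1,\dots,A_5$ contribute $\frac12$, $2$, $5$, $10$ and $\frac{35}{2}$ to the sum in \eqref{eq:conditions}. Hence \eqref{eq:conditions} holds in each row, and there is always a component $A_n$ with $n\geq p$.

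\begin{table}[ht]
\small
\begin{tabular}{c|c|c|l|c|c|c}
$\bfG$&$J$&$p$&$B$&Type&$(\lambda,\lambda)$&$\frg_p$\\ \hline
$E_7$&$\alpha_4$&3&223--111--234--122,&$A_4{+}A_2$&12&$\FF^2\otimes\FF^4$\\
&&&133--212&&&\\ \hline
$E_7$&$\alpha_5$&3&23a--15b--34c,&$A_3{+}A_2{+}A_1$&15/2&$\FF^5$\\
&&&14a--25c,\ \ 24b&&&\\ \hline
$E_8$&$\alpha_2$&3&123--678--145,&$A_3{+}A_2{+}2A_1$&8&$\FF^8$\\
&&&246--357,\ \ 258,\ \ 348&&&\\ \hline
$E_8$&$\alpha_6$&3&$\emptyset$b--1234a--15c--2345b,&$A_4{+}A_2$&12&$V_{16}$\\
&&&25a--34c&&&\\ \hline
$E_8$&$\alpha_5$&3&15a--24d--13b--25c,&$2A_4$&20&$\FF^4\otimes\FF^5$\\
&&&45b--23a--14c--35d&&&\\ \hline
$E_8$&$\alpha_5$&5&15d--34b--12a--35c--24d,&$A_5{+}A_2{+}A_1$&20&$\FF^4$\\
&&&25b--14c,\ \ 45a&&&
\end{tabular}
\medskip
\caption{Representatives of the nonzero closed orbits.}\label{ta:B}
\end{table}

By Lemma \ref{le:closed}, $\xi$ is conjugate to $\xi_B$ under $\bfL$, and so $\xi^{[p]}\neq 0$. The $p$th power map commutes with automorphisms, whence $\xi^{[p]}\in\frg_p^H$.

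The module $\frg_p$ appears in the last column. If it is $V_{16}$, then $\bfL'$ has only three orbits on it \cite[Proposition 2]{Igusa}. Thus there are no nonconstant invariants, $0$ is the only closed orbit, and Lemma \ref{le:Kempf} is contradicted. In the other rows, either the line $\FF\xi^{[p]}$ or the support of $\xi^{[p]}$ in the larger factor is a proper nonzero invariant subspace.
\end{proof}

\begin{remark}\label{re:model}
The case $D_4$ in step (ii) is the situation of the split Okubo algebra. Its triality is the composition of the triality of the para-Cayley algebra with conjugation by $\tau_e^{-1}$, where $e$ is the quaternionic idempotent. If $\bfL$ is the centralizer of the torus in item (a) of Section \ref{se:Okubo}, then $\tau_e$ is a nontrivial unipotent element of $\bfL'$. So $\theta$ has a unique fixed point on $\PP^1$, that of $\tau_e$, and this is the point $\infty$ in step (ii). The $p$th power plays the same role in step (iii).
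\end{remark}

\bigskip

\section{Centralizers of completely reducible groups, $\charac\FF\neq2$}\label{se:centralizers}

\begin{theorem}\label{th:centralizer}
Let $\bfG$ be a reductive group over an algebraically closed field $\FF$ of characteristic $\neq 2$, and let $H$ be a $\bfG$-cr group of automorphisms.
\begin{enumerate}
\item For any $H$-stable parabolic subgroup $\bfQ$, the group $\Ru(\bfQ)^H$ is smooth.
\item The reduced subgroup of the identity component $(\bfG^H)^\circ$ is normal, and the quotient is diagonalizable.
\end{enumerate}
\end{theorem}
\begin{proof}
In characteristic $0$ all algebraic groups are smooth, so let $\charac\FF=p>2$. Let $\bfP$ be minimal among the $H$-stable parabolic subgroups contained in $\bfQ$, and let $\bfL$ be an $H$-stable Levi subgroup of $\bfP$. By minimality, $H$ is $\bfL$-irreducible.

Let $\bfS$ be the largest central torus of $\bfL$ on which $H$ acts trivially. It contains the image of $\lambda_{\bfP,\bfL}$, so its centralizer is $\bfL$. The unique Levi subgroup of $\bfQ$ containing $\bfL$ is $H$-stable. Hence $\Ru(\bfQ)=\bfU_\nu$ for a cocharacter $\nu$ of $\bfS$. We will prove that $\bfU_\nu^H$ is smooth for every cocharacter $\nu$ of $\bfS$.

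The Lie algebra of $\bfU_\nu^H$ is the sum of the spaces $\frg_\chi^H$, where $\chi$ runs over the weights of $\bfS$ on $\frg$ with $\langle\chi,\nu\rangle>0$. It is enough to check that each of them is tangent to the reduced subgroup of $\bfU_\nu^H$. Fix such a weight $\chi$.

\smallskip

\noindent\textbf{(i)}\quad The space $\frg_\chi$ is the component of degree $1$ in a grading as in Section \ref{se:graded}, with $H$ transitive on $J$:

Take a maximal torus of $\bfL$. The roots whose restriction to $\bfS$ lies in $\ZZ\chi$ form a closed subsystem. They define an $H$-stable reductive subgroup $\bfG_\chi$ containing $\bfL$. The positive multiples of $\chi$ give an $H$-stable parabolic subgroup of $\bfG_\chi$, with Levi subgroup $\bfL$ and with unipotent radical contained in $\bfU_\nu$. Let $J$ be the corresponding set of simple roots of $\bfG_\chi$.

Suppose that an orbit $J_1$ of $H$ is properly contained in $J$. Adding $J_1$ to the simple roots of $\bfL$, we get an $H$-stable proper parabolic subgroup of $\bfG_\chi$ with an $H$-stable Levi subgroup containing $\bfL$. The cocharacter attached to this pair is central in $\bfL$ and fixed by $H$, so it is a cocharacter of $\bfS$. It vanishes on $J_1$ but not on $J\setminus J_1$. This is impossible, as all the roots in $J$ restrict to positive multiples of $\chi$.

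Therefore $J$ is a single orbit, and its elements have the same restriction to $\bfS$. This restriction is $\chi$, because $\chi$ is a weight. Hence the component of degree $i$ is $\frg_{i\chi}$. Let $d$ be the depth.

\smallskip

\noindent\textbf{(ii)}\quad If $d<p$, then $\frg_\chi^H$ is tangent to a smooth subscheme of $\bfU_\nu^H$, by Lemma \ref{le:small}.

\smallskip

\noindent\textbf{(iii)}\quad If $d\geq p$, then $\frg_\chi^H=0$:

Passing to the adjoint group of $\bfG_\chi$ does not change the module $\frg_\chi$. The simple factors of this adjoint group that meet $J$ are permuted transitively by $H$, so all of them have depth $d$. Let $\bfG_1$ be one of them, $H_1$ its stabilizer in $H$, and $\bfL_1$ the image of $\bfL$ in $\bfG_1$. Then $H_1$ is transitive on the part of $J$ in $\bfG_1$. It is also $\bfL_1$-irreducible, since the translates of an $H_1$-stable proper parabolic subgroup of $\bfL_1$ would define an $H$-stable proper parabolic subgroup of $\bfL$. By Theorem \ref{th:large}, any element of $\frg_\chi^H$ has trivial component in $\Lie(\bfG_1)$. This holds for each factor, so the element is $0$.

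\smallskip

This proves (1). For (2), take $\bfQ=\bfG$ and $\nu=\lambda_{\bfP,\bfL}$, and let $\bfD=(\bfL^H)^\circ$. The groups $\bfU_{\pm\nu}^H$ are smooth, and they are connected because they are contracted by $\pm\nu$. Taking fixed points in the big cell, we see that multiplication gives an open immersion
\begin{equation}\label{eq:cell}
\bfU_{-\nu}^H\times\bfD\times\bfU_\nu^H\longrightarrow(\bfG^H)^\circ.
\end{equation}

A nilpotent element of $\Lie(\bfL)$ has $0$ in the closure of its orbit under the derived subgroup of $\bfL$. By Lemma \ref{le:Kempf}, $\Lie(\bfD)$ contains no nonzero nilpotent elements. Hence the connected group $\bfD$ has no subgroup isomorphic to $\boldsymbol{\alpha}_p$, and so it is diagonalizable \cite[IV, \S 3, 3.7]{DG}.

Let $\bfN$ be the reduced subgroup of $(\bfG^H)^\circ$. By \eqref{eq:cell}, $\bfU_{-\nu}^H\bfD_{\mathrm{red}}\bfU_\nu^H$ is a dense open subscheme of the smooth group $\bfN$, and it remains schematically dense after any base change. It is stable under conjugation by $\bfD$, so $\bfD$ normalizes $\bfN$. By \eqref{eq:cell} again, $(\bfG^H)^\circ=\bfN\bfD$. Thus $\bfN$ is normal, and the quotient is a quotient of $\bfD$.
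\end{proof}

\begin{remark}
The quotient in (2) need not be trivial: in characteristic $3$, the irreducible subgroup $\mathbf{SL}_3$ of $G_2$ has centralizer $\boldmu_3$. Without complete reducibility both assertions fail. For the triality of the split Okubo algebra, the reduced subgroup of $\bfG^\theta$ is not normal \cite[Remark 7.2]{Eld}. Also, (1) fails for the parabolic subgroup in Theorem \ref{th:Okubo}.(2), as the proof of our next result shows.
\end{remark}

\bigskip

\section{Ground fields and reductive pairs, $\charac\FF\neq 2$}\label{se:descent}

\begin{theorem}\label{th:rational}
Let $\bfG$ be a reductive group over an arbitrary field $\FF$ of characteristic $\neq2$. Any $\bfG$-cr group of automorphisms of $\bfG$ is $\bfG$-cr over $\FF$. In particular, any $\bfG$-cr smooth closed subgroup of $\bfG$ is $\bfG$-cr over $\FF$.
\end{theorem}
\begin{proof}
Let $H$ be $\bfG$-cr, and let $\bfP$ be an $H$-stable parabolic subgroup defined over $\FF$, with unipotent radical $\bfU$. Fix a Levi subgroup $\bfL_0$ of $\bfP$ over $\FF$. Over any extension field, each Levi subgroup of $\bfP$ is $u\bfL_0u^{-1}$ for a unique rational point $u$ of $\bfU$.

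For $h\in H$, write $h(\bfL_0)=c_h\bfL_0c_h^{-1}$ with $c_h\in\bfU(\Fs)$. Then $u\bfL_0u^{-1}$ is $H$-stable if and only if
\[
h(u)c_h=u\quad\text{for all $h\in H$.}
\]
These equations define a closed subscheme $\bfX$ of $\bfU_{\Fs}$. Both $\bfX$ and $\bfU^H$ are stable under the Galois group, so they descend to $\FF$. By hypothesis $\bfX(\Fb)\neq\emptyset$, and the equations show that $\bfX$ is a torsor under $\bfU^H$, acting by left multiplication.

By Theorem \ref{th:centralizer}, $\bfU^H$ is smooth. Hence so is $\bfX$, and there is an $H$-stable Levi subgroup $\bfL$ over $\Fs$. The cocharacter $\lambda_{\bfP,\bfL}$ normalizes $\bfU^H$ and contracts it to $1$. Therefore $\bfU^H$ is a connected unipotent group that is split over $\Fs$ \cite[Proposition 2.1.10]{CGP}, and hence split over $\FF$ \cite[Theorem B.3.4]{CGP}. Torsors under split unipotent groups are trivial, so $\bfX(\FF)\neq\emptyset$.
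\end{proof}

The converse is false, as shown by the Okubo algebras without idempotents (Theorem \ref{th:Okubo}). Examples in every positive characteristic were already known \cite[Example 5.11]{BMR05}.

\smallskip

Recall that $(\bfG,\bfM)$ is a \emph{reductive pair} if $\bfM$ is a reductive subgroup of the reductive group $\bfG$, and $\frm=\Lie(\bfM)$ has an $\bfM$-stable complement in $\frg$. The next proof applies the tangent space argument of Richardson \cite{Ri67} inside a unipotent radical, where Theorem \ref{th:centralizer} supplies the smoothness that it requires.

\begin{theorem}\label{th:pairs}
Let $(\bfG,\bfM)$ be a reductive pair over an algebraically closed field $\FF$ of characteristic $\neq 2$, and let $H$ be a subgroup of $\bfM(\FF)$. If $H$ is $\bfG$-cr, then it is $\bfM$-cr.
\end{theorem}
\begin{proof}
Any parabolic subgroup of $\bfM$ is $\bfP_\lambda\cap\bfM$ for a cocharacter $\lambda$ of $\bfM$. Assume that it contains $H$, and write $\bfU=\bfU_\lambda$ and $\bfU_\bfM=\bfU\cap\bfM$. Since $H$ is $\bfG$-cr, there is a $u\in\bfU(\FF)$ such that $H_0=u^{-1}Hu$ lies in $\bfL_\lambda$. Then $H_0$ is the image of $H$ under the projection $\bfP_\lambda\to\bfL_\lambda$, so it lies in $\bfL_\lambda\cap\bfM$. Being conjugate to $H$, it is $\bfG$-cr, and $\bfU^{H_0}$ is smooth by Theorem \ref{th:centralizer}.

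Let $\bfY$ be the closed subscheme of $\bfU$ defined by the conditions $yhy^{-1}\in\bfM$, for $h\in H_0$. It contains $u$, and multiplication gives a morphism
\[
\pi:\bfU_\bfM\times\bfU^{H_0}\longrightarrow\bfY.
\]
The tangent space $T_1\bfY$ consists of the $x\in\Lie(\bfU)$ with $x-\Ad_h(x)\in\frm$ for all $h\in H_0$. Decompose $x$ along $\frm$ and an $\bfM$-stable complement. Both components lie in $\Lie(\bfU)$, as $\lambda$ preserves the decomposition, and the second one is fixed by $H_0$. Hence the differential of $\pi$ at $(1,1)$ is onto.

The source of $\pi$ is smooth, so it follows that $\bfY$ has dimension at least $\dim T_1\bfY$ at $1$. Thus $\bfY$ is smooth at $1$, $\pi$ is smooth at $(1,1)$, and the image of $\pi$ contains a neighborhood of $1$ in $\bfY$. Both $\bfY$ and this image are stable under conjugation by $\lambda$, which contracts $u$ to $1$. We conclude that $u=ac$, with $a\in\bfU_\bfM(\FF)$ and $c$ centralizing $H_0$. Then $H=aH_0a^{-1}$ lies in the Levi subgroup $a(\bfL_\lambda\cap\bfM)a^{-1}$.
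\end{proof}

\bigskip

\section{Ground fields, $\charac\FF=2$}\label{se:char2}

In characteristic $2$ the answer depends on the type. The counterexample below is the one in \cite[\S 7]{BMRT} for $G_2$ and in \cite{U18} for $D_4$. We only observe that the same computation works for $B_3$ and $C_3$.

\begin{theorem}\label{th:char2}
Let $\bfG$ be a split reductive group over a nonperfect field $\FF$ of characteristic $2$. Every $\bfG$-cr smooth closed subgroup of $\bfG$ is $\bfG$-cr over $\FF$ if and only if all the simple factors of $\bfG$ have type $A_n$ or $B_2$.
\end{theorem}
\begin{proof}
The assumption on the characteristic entered the proofs of Theorems \ref{th:centralizer}.(1) and \ref{th:rational} only through Theorem \ref{th:large}. If the factors of $\bfG$ have type $A_n$ or $B_2$, so do those of the groups $\bfG_\chi$. For a subgroup of $\bfG$, the set $J$ consists of a single root. Hence the depth is $1$, except for the short simple root of $B_2$. In this last case $\frg_1$ is the natural module for $\bfL'$, so it has no nonzero vector fixed by an $\bfL$-irreducible group. Therefore both proofs apply.

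Otherwise, $\bfG$ has a split Levi subgroup $\bfG_1$ with root system $G_2$, $B_3$, $C_3$ or $D_4$. Let $\bfP=\bfL\bfU$ be the maximal parabolic subgroup of $\bfG_1$ attached to $\beta=\alpha_2$. The other simple roots $\alpha$ are pairwise orthogonal. Using a Chevalley system $x_\gamma(t)$, put
\[
s=\prod_\alpha x_\alpha(1)x_{-\alpha}(1)x_\alpha(1),\qquad \mu=\sum_\alpha c_\alpha\alpha^\vee,
\]
where $c_\alpha=1$, except that $c_\alpha=2$ for the long simple root of $C_3$. The involution $s$ inverts $\mu$. The group $\bfH_0$ generated by $s$ and $\mu(\boldmu_3)$ maps onto an irreducible dihedral group of order $6$ in each factor $\mathbf{PGL}_2$ of the adjoint group of $\bfL_{\Fb}$. Hence it is $\bfL$-irreducible, and so it is $\bfG$-cr \cite[Proposition 3.2]{Serre}.

In the four cases $\langle\beta,\mu\rangle=-3$. The roots of $\bfU$ that are trivial on $\mu(\boldmu_3)$ are $\beta$, $\beta'=s(\beta)$ and $\omega=\beta+\beta'$. The commutator of $x_\beta(t)$ and $x_{\beta'}(t')$ is $x_\omega(tt')$, which is central in $\bfU$. Thus, for $v=x_\beta(t)x_{\beta'}(t')x_\omega(t'')$,
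\begin{equation}\label{eq:swap}
svs^{-1}=x_\beta(t')x_{\beta'}(t)x_\omega(t''+tt').
\end{equation}
It follows that the elements of $\bfU(\Fb)$ centralizing $\bfH_0$ are those of the form $x_\omega(t'')$.

Take $b\in\Fb\setminus\FF$ with $b^2\in\FF$, and let $u=x_\beta(b)x_{\beta'}(b)$. By \eqref{eq:swap}, $usu^{-1}=sx_\omega(b^2)$. Hence $\bfH=u\bfH_0u^{-1}$ is a $\bfG$-cr subgroup of $\bfP$ defined over $\FF$. The Levi subgroups of $\bfP_{\Fb}$ containing $\bfH$ are the conjugates of $\bfL$ by the elements $ux_\omega(t'')$. None of these elements is in $\bfU(\FF)$, so none of these Levi subgroups is defined over $\FF$.

Finally, let $\bfQ$ be a parabolic subgroup of $\bfG$ over $\FF$ with Levi subgroup $\bfG_1$. A Levi subgroup of $\bfP\,\Ru(\bfQ)$ defined over $\FF$ and containing $\bfH$ would project onto one of $\bfP$ with the same properties. Therefore $\bfH$ is not $\bfG$-cr over $\FF$.
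\end{proof}

\bigskip

\end{document}
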